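# Volume entropy under integral Ricci bounds, without volume comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Chen–Wei bound on the volume entropy of a closed manifold with an integral Ricci curvature bound. The proof integrates $e^{-sr}$, with $s$ *below* the entropy, over the nearest $N$ sheets of the universal cover. It uses no comparison of balls or spheres and no doubling estimate. We also give short proofs of the two Chen–Wei volume comparison theorems. Finally, for a negative reference curvature we improve the entropy error from $O(\delta^{1/2})$ to the sharp order $O(\delta)$.

## 1. Results

Manifolds are connected, complete, without boundary, and of dimension $n\ge2$. Fix $p>n/2$ and $H\le0$, and put
$$
a=(n-1)\sqrt{-H},\qquad c=\Big(\frac{(n-1)(2p-1)}{2p-n}\Big)^{1/2},\qquad\text{so that}\quad \frac1{c^2}=\frac1{n-1}-\frac1{2p-1}.
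$$
Let $\rho=\big((n-1)H-\mathrm{Ric}_{\min}\big)_+$, where $\mathrm{Ric}_{\min}$ is the least eigenvalue of the Ricci tensor. For a closed manifold $M$ with universal cover $\tilde M$, the volume entropy is
$$
h(M)=\lim_{R\to\infty}R^{-1}\log\operatorname{vol}B_R(o),\qquad o\in\tilde M.
$$
The limit exists and is independent of $o$ [Ma].

The main theorem is [CW, Theorem 1.4], here with explicit constants.

**Theorem 1.** *Let $M$ be closed, with $\operatorname{diam}M\le D$ and $\frac1{\operatorname{vol}M}\int_M\rho^p\le\delta^p$. Put $K=c\,e^{(1+aD)/(2p)}$. If $0\le\delta<(KD)^{-2}$, then*
$$h(M)\le a+K\delta^{1/2}.$$

We also prove [CW, Theorems 1.1 and 1.2]. For a point $o$ of a complete manifold, write $B_t=B_t(o)$ and $V(t)=\operatorname{vol}B_t$. Let $v(t)$ be the volume of a $t$-ball in the simply connected $n$-dimensional space of constant curvature $H$.

**Theorem 2.** *(i) Put $C(R)=\frac c{2p}\int_0^Rv(t)^{-1/(2p)}\,dt$. For all $R>t>0$,*
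$$
\frac{\operatorname{vol}\partial B_R}{V(R)}\le\frac{v'(R)}{v(R)}+c\Big(\frac1{V(R)}\int_{B_R}\rho^p\Big)^{\frac1{2p}},\tag{1}
$$
$$
\Big(\frac{V(R)}{v(R)}\Big)^{\frac1{2p}}-\Big(\frac{V(t)}{v(t)}\Big)^{\frac1{2p}}\le C(R)\Big(\int_{B_R}\rho^p\Big)^{\frac1{2p}}.\tag{2}
$$

*(ii) There are $\delta_0,C_0>0$, depending only on $n,p,H$, with the following property. If $0\le\delta\le\delta_0$ and the mean of $\rho^p$ on every unit ball is at most $\delta^p$, then for $R\ge t\ge1$,*
$$
\frac{V(R)}{v(R)}\le e^{C_0\delta^{1/2}(R-t)}\,\frac{V(t)}{v(t)},\qquad
V(R)\le(1+C_0\delta^{1/2})\,e^{C_0\delta^{1/2}(R-1)}\,v(R).
$$

Changing one test function in the proof of Theorem 1 gives a stronger bound, which to my knowledge is new.

**Theorem 3.** *Under the hypotheses of Theorem 1,*
$$h(M)^2\le a^2+K^2\delta.$$
*In particular, if $H<0$ then $h(M)\le a+K^2\delta/(2a)$, and the power of $\delta$ here cannot be improved.*

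### Previous work

Gallot [Ga] estimated volume growth in terms of integral Ricci curvature. Aubry [A2] bounded the entropy under the type of hypothesis used in Theorem 1, but for $H<0$ and fixed $p$ his bound does not tend to $a$ as $\delta\to0$. Chen and Wei [CW] obtained the correct leading term. Theirs is the simplest proof of Theorem 1 that I know, and it has four ingredients:

1. The Petersen–Wei integral estimate for the Laplacian of the distance function [PW1, Lemma 2.2].
2. Aubry's star-shaped subsets of $\tilde M$ that cover $M$ with constant multiplicity [A1].
3. An area comparison and a doubling estimate inside those subsets. These show that, for small $\delta$, means over large balls of $\tilde M$ are comparable to means over $M$ [A2, §2].
4. The comparison (1), proved by integrating an area comparison twice, exchanging the integrals, and analysing a quotient of hyperbolic functions [CW, Lemma 2.1].

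### What is new

Our proof of Theorem 1 removes ingredients 3 and 4. With the weight $e^{-sr}$, means over Aubry's sets are comparable to means over $M$ by the triangle inequality, with no curvature hypothesis. One integration along geodesics then gives, for every $\delta$,
$$
s\le a+c\,e^{sD/(2p)}\delta^{1/2}\qquad\text{whenever }0\le s<h(M).\tag{3}
$$
Theorem 1 follows at once. We keep ingredients 1 and 2, and prove the weighted versions we need in a few lines each. Sections 2 and 3 are the entire proof. They assume only the standard facts about polar coordinates, the cut locus and the Riccati inequality.

For Theorem 2, we replace the proof of [CW, Lemma 2.1] by one application of the product rule. The remaining deductions are shortened forms of those in [CW] and [PW2].

Exponential weights with $s$ above the entropy are standard; see [BCG]. Aubry's sets are unions of Brillouin zones, whose tiling property goes back to Bieberbach; see [VPRS]. The test function $v/v'$ of Section 4 is familiar from mean exit time comparisons.

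## 2. The Riccati estimate

Fix a point $o$ in a complete manifold and let $r=d(o,\cdot)$. Off the cut locus, write the volume element as $J\,dr\,d\theta$. Primes denote radial derivatives. Put $m=J'/J$, and let $b=v''/v'$ be the same quantity in the model space. The function $b(r)$ is positive and decreases to $a$ as $r\to\infty$. As $r\to0$, we have $J\sim r^{n-1}$, $b\sim(n-1)/r$ and $m-b\to0$.

Put $\psi=(m-b)_+$. Subtracting the Riccati relations
$$
m'+\frac{m^2}{n-1}\le\rho-(n-1)H,\qquad b'+\frac{b^2}{n-1}=-(n-1)H
$$
gives, wherever $\psi>0$,
$$
\psi'\le\rho-\frac{m^2-b^2}{n-1}\le\rho-\frac{m\psi}{n-1}.\tag{4}
$$
In particular $\psi\le r\sup_{B_r}\rho$, so $\psi$ is bounded on bounded sets.

Call a bounded Borel set $T$ of positive volume *star-shaped* if it contains every minimizing geodesic from $o$ to each of its points. Up to a null set, $T$ has the polar form $\{0<r<\tau(\theta)\}$, with $\tau(\theta)$ at most the cut time. Integrating in $r$ and then in $\theta$ gives the following rule. If $\Phi\ge0$ is bounded on $T$ and radially $C^1$, and $g\in L^1(T)$, then
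$$
(\Phi J)'\le gJ\quad\Longrightarrow\quad\int_Tg\ge0.\tag{5}
$$
Indeed, $\Phi J$ starts at $0$ and stays nonnegative.

**Lemma 4.** *Let $T$ be star-shaped, let $s\ge0$, and let $\mu$ be the probability measure on $T$ proportional to $e^{-sr}\,d\mathrm{vol}$. Then*
$$\int\psi\,d\mu\le c\,\|\rho\|_{L^p(\mu)}^{1/2}.$$

*Proof.* We use the test function of [PW1]. Where $\psi>0$, inequality (4) and $m\ge\psi$ give
$$
\frac{(\psi^{2p-1}J)'}{2p-1}=\psi^{2p-2}\Big(\psi'+\frac{m\psi}{2p-1}\Big)J\le\psi^{2p-2}\Big(\rho-\frac{m\psi}{c^2}\Big)J\le\Big(\psi^{2p-2}\rho-\frac{\psi^{2p}}{c^2}\Big)J.
$$
Since $p>1$, the function $\psi^{2p-1}$ is radially $C^1$, and both ends of this inequality vanish where $\psi=0$. The factor $e^{-sr}$ is nonincreasing, so (5) with $\Phi=e^{-sr}\psi^{2p-1}$, followed by Hölder's inequality, gives
$$
\int\psi^{2p}\,d\mu\le c^2\int\psi^{2p-2}\rho\,d\mu\le c^2\,\|\psi\|_{L^{2p}(\mu)}^{2p-2}\,\|\rho\|_{L^p(\mu)}.
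$$
Hence $\int\psi\,d\mu\le\|\psi\|_{L^{2p}(\mu)}\le c\|\rho\|_{L^p(\mu)}^{1/2}$. ∎

## 3. Proof of Theorem 1

We may assume that $h=h(M)>0$, so the deck group $\Gamma$ of $\tilde M\to M$ is infinite. Fix $o\in\tilde M$ and $0\le s<h$. We identify functions on $M$ with their lifts.

**Step 1: the nearest $N$ sheets.** For $z\in\tilde M$, list the distances from $z$ to the points of the orbit $\Gamma o$, with multiplicity, as $\ell_1(z)\le\ell_2(z)\le\cdots$. Each $\ell_j$ is $\Gamma$-invariant and, by the triangle inequality, $1$-Lipschitz. It is therefore a function on $M$ with oscillation at most $D$. Put
$$
T_N=\{z\in\tilde M:\ r(z)\le\ell_N(z)\}.
$$
These compact sets increase to $\tilde M$.

A point $z$ lies in $T_N$ exactly when the open ball $B_{r(z)}(z)$ contains fewer than $N$ orbit points. This ball shrinks under inclusion as $z$ moves towards $o$ along a minimizing geodesic. So $T_N$ is star-shaped. Let $\mu_N$ be the probability measure on $T_N$ proportional to $e^{-sr}\,d\mathrm{vol}$.

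**Step 2: the curvature on $T_N$.** For almost every $z$, the numbers $\ell_j(z)$ are distinct. To see this, write $d_x=d(x,\cdot)$ and take $x\neq y$. Off the two cut loci, which are null, the gradients of $d_x$ and $d_y$ differ wherever $d_x=d_y$, because $x=\exp_z(-d_x(z)\nabla d_x(z))$. So $\{d_x=d_y\}$ is a hypersurface there, and is null.

On the fibre $\Gamma z$, the function $r$ takes the values $\ell_1(z),\ell_2(z),\dots$. Thus $T_N$ meets almost every fibre in its $N$ points nearest to $o$. For continuous $f$ on $M$, it follows that
$$
\int_{T_N}f\,e^{-sr}=\int_Mf\,Z,\qquad Z=\sum_{j=1}^Ne^{-s\ell_j}.
$$
The oscillation bound gives $\max Z\le e^{sD}\min Z$. Hence
$$
\int\rho^p\,d\mu_N=\frac{\int_M\rho^pZ}{\int_MZ}\le e^{sD}\delta^p.\tag{6}
$$

**Step 3: integration.** Since $(e^{-sr}J)'\le(b+\psi-s)e^{-sr}J$, rule (5) gives
$$
s\le\int(b+\psi)\,d\mu_N.\tag{7}
$$
By Lemma 4 and (6), $\int\psi\,d\mu_N\le c\,e^{sD/(2p)}\delta^{1/2}$.

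Because $s<h$, we have $\int_{B_R}e^{-sr}\ge e^{-sR}V(R)\to\infty$ as $R\to\infty$. So the normalizing masses $\int_{T_N}e^{-sr}$ tend to infinity. The function $b$ is locally integrable on $\tilde M$ and tends to $a$ at infinity, so $\int b\,d\mu_N\to a$. Letting $N\to\infty$ in (7) proves (3).

Finally, $K\delta^{1/2}<1/D$ by hypothesis. If $h>a+K\delta^{1/2}$, choose $s$ with
$$a+K\delta^{1/2}<s<\min\{h,\ a+1/D\}.$$
Then $c\,e^{sD/(2p)}\le K$, so (3) gives $s\le a+K\delta^{1/2}$, a contradiction. ∎

## 4. Proof of Theorem 2

**(i)** Let $A(R)=\int J(R,\theta)\,d\theta$, taken over the directions with cut time at least $R$. Then $V(R)=\int_0^RA$, and $\operatorname{vol}\partial B_R\le A(R)$ by the area formula.

Put $q=v/v'$. Since $b$ decreases, $v'(t)=\int_0^tbv'\ge b(t)v(t)$, and so $q'=1-bq\ge0$. For $r\le R$, therefore,
$$
(qJ)'=\big(1+q\,(m-b)\big)J\le\big(1+q(R)\psi\big)J.
$$
Integrate along each geodesic up to $R$ or the cut time, whichever comes first, and then over directions. Discarding the nonnegative boundary terms at cut times less than $R$, we get
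$$q(R)A(R)\le V(R)+q(R)\int_{B_R}\psi.$$
Divide by $q(R)V(R)$ and apply Lemma 4 with $T=B_R$ and $s=0$:
$$
\frac{A(R)}{V(R)}-\frac{v'(R)}{v(R)}\le c\Big(\frac1{V(R)}\int_{B_R}\rho^p\Big)^{\frac1{2p}}.\tag{8}
$$
This proves (1).

The left side of (8) equals $(\log(V/v))'$ almost everywhere. So the locally absolutely continuous function $u=(V/v)^{1/(2p)}$ satisfies
$$
u'\le\frac c{2p}\,v^{-\frac1{2p}}\Big(\int_{B_R}\rho^p\Big)^{\frac1{2p}}\qquad\text{a.e. on }(0,R).
$$
Integration gives (2). The constant $C(R)$ is finite because $2p>n$.

**(ii)** Put $L=2p\,C(1)\,v(1)^{1/(2p)}$ and $\delta_0=(2L)^{-2}$. For $0<t<1$, inequality (2) with $R=1$ gives $u(t)\ge\big(1-\frac{L}{2p}\delta^{1/2}\big)u(1)$. By Bernoulli's inequality,
$$
\frac{V(t)}{v(t)}\ge(1-L\delta^{1/2})\,\frac{V(1)}{v(1)}.
$$
Recall that $L\delta^{1/2}\le\frac12$. Taking $t\to0$ and $t=\frac14$, we obtain, for every centre,
$$
V(1)\le(1+2L\delta^{1/2})\,v(1),\qquad V(1)\le\Lambda\,V(\tfrac14),\quad\text{where }\Lambda=\frac{2v(1)}{v(1/4)}.\tag{9}
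$$

For $t\ge1$, choose a maximal $\frac12$-separated set $\{x_i\}$ in $B_{t-1/4}$. The balls $B_1(x_i)$ cover $B_t$, while the balls $B_{1/4}(x_i)$ are disjoint and lie in $B_t$. Thus
$$
\int_{B_t}\rho^p\le\delta^p\sum_i\operatorname{vol}B_1(x_i)\le\Lambda\,\delta^p\,V(t).
$$
By (8), $(\log(V/v))'\le c\Lambda^{1/(2p)}\delta^{1/2}$ almost everywhere on $[1,\infty)$. Integrating, and using the first inequality of (9), proves both claims with $C_0=\max\{2L,\ c\Lambda^{1/(2p)}\}$. ∎

## 5. Proof of Theorem 3

Put $G=\psi^2+2b\psi$, which equals $m^2-b^2$ where $\psi>0$. It is bounded on bounded sets, since $\psi=O(r)$ and $b=O(1/r)$ near $o$. We claim that, in the setting of Lemma 4,
$$
\|G\|_{L^p(\mu)}\le c^2\,\|\rho\|_{L^p(\mu)}.\tag{10}
$$

Use the test function
$$F=\int_0^\psi(x^2+2bx)^{p-1}\,dx.$$
It is radially $C^1$, and $0\le F\le\psi G^{p-1}$. Its integrand increases with $b$, and $b'\le0$. So the first inequality of (4) gives
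$$F'\le G^{p-1}\Big(\rho-\frac G{n-1}\Big).$$
Next, for $x\ge0$,
$$
\frac d{dx}\,\frac{(x^2+2bx)^p}{x+b}=\Big(2p-\frac{x^2+2bx}{(x+b)^2}\Big)(x^2+2bx)^{p-1}\ge(2p-1)(x^2+2bx)^{p-1}.
$$
Integrating over $[0,\psi]$ gives $mF\le G^p/(2p-1)$. Adding the two estimates,
$$
(FJ)'\le\big(G^{p-1}\rho-c^{-2}G^p\big)J.
$$
Rule (5) with $\Phi=e^{-sr}F$, followed by Hölder's inequality, proves (10).

Now return to (7), with $0\le s<h$. Since $b\ge a\ge0$,
$$b+\psi=\sqrt{b^2+G}\le(b-a)+\sqrt{a^2+G}.$$
Jensen's inequality, (10) and (6) give
$$
s\le\int(b-a)\,d\mu_N+\sqrt{a^2+c^2e^{sD/p}\delta}.
$$
The integral tends to $0$ as $N\to\infty$. By Theorem 1, $s<a+1/D$, so $c^2e^{sD/p}\le K^2$. Letting $s\uparrow h$ gives $h^2\le a^2+K^2\delta$. The case $h=0$ is trivial.

For sharpness, let $H<0$ and rescale a fixed closed hyperbolic $n$-manifold to have sectional curvature $H-\delta/(n-1)$. Its diameter stays bounded as $\delta\to0$, and
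$$\rho\equiv\delta,\qquad h^2=a^2+(n-1)\delta.$$
So $h-a$ has exact order $\delta$. Moreover $K^2\to n-1$ as $p\to\infty$, so the coefficient in Theorem 3 is also sharp in that limit. ∎

## References

- **[A1]** E. Aubry, *Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature*, Ann. Sci. École Norm. Sup. (4) 40 (2007), 675–695.
- **[A2]** E. Aubry, *Bounds on the volume entropy and simplicial volume in Ricci curvature $L^p$-bounded from below*, Int. Math. Res. Not. 2009, no. 10, 1933–1946; arXiv:0810.0149.
- **[BCG]** G. Besson, G. Courtois and S. Gallot, *Entropies et rigidités des espaces localement symétriques de courbure strictement négative*, Geom. Funct. Anal. 5 (1995), 731–799.
- **[CW]** L. Chen and G. Wei, *Improved relative volume comparison for integral Ricci curvature and applications to volume entropy*, arXiv:1810.05773.
- **[Ga]** S. Gallot, *Isoperimetric inequalities based on integral norms of Ricci curvature*, Astérisque 157–158 (1988), 191–216.
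- **[Ma]** A. Manning, *Topological entropy for geodesic flows*, Ann. of Math. 110 (1979), 567–573.
- **[PW1]** P. Petersen and G. Wei, *Relative volume comparison with integral curvature bounds*, Geom. Funct. Anal. 7 (1997), 1031–1045.
- **[PW2]** P. Petersen and G. Wei, *Analysis and geometry on manifolds with integral Ricci curvature bounds. II*, Trans. Amer. Math. Soc. 353 (2001), 457–478.
- **[VPRS]** J. J. P. Veerman, M. M. Peixoto, A. C. Rocha and S. Sutherland, *On Brillouin zones*, Comm. Math. Phys. 212 (2000), 725–744; arXiv:math/9806154.
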